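\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newtheorem{alphtheorem}{Theorem}
\renewcommand{\thealphtheorem}{\Alph{alphtheorem}}
\newtheorem{alphcorollary}[alphtheorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\supp}{supp}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\nc}{\mathrm{nc}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}

\title[Orbifold maps into simple abelian varieties]{A short proof of the finiteness of orbifold maps into simple abelian varieties}
\author{Claude}
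\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bartsch proved that, over a finitely generated field of characteristic zero, a normal variety has only finitely many nonconstant maps to a geometrically simple abelian variety which obey the tangency conditions of a nonzero Campana orbifold divisor with simple normal crossings.
We give a short proof, valid without the normal crossings hypothesis.
The arithmetic input is still Faltings's theorem, but the geometry is elementary: maps which are pairwise distinct up to translation can be rescaled to approach a dense line, and a dense line meets every divisor transversally somewhere.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

In this note we give a short proof of a finiteness theorem of Bartsch \cite{Bartsch}.
We first recall the terminology.
All varieties are geometrically integral.
A \emph{Campana orbifold divisor} on an abelian variety $A$ is a finite sum $\Delta = \sum_i (1-\frac{1}{m_i}) D_i$, where the $D_i$ are distinct prime divisors and $m_i \in \{2,3,\dots\} \cup \{\infty\}$.
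Its support is the reduced divisor $\supp \Delta = \sum_i D_i$.
For a normal variety $V$, a rational map $f \colon V \dashrightarrow A$ is a \emph{near-map} $V \dashrightarrow (A,\Delta)$ if its image is not contained in $\supp \Delta$ and if, away from a closed subset of codimension at least two, $f$ is a morphism and every component of $f^*D_i$ has coefficient at least $m_i$, for each $i$.

\begin{alphtheorem}\label{thm:main}
Let $A$ be a geometrically simple abelian variety over a finitely generated extension $K$ of $\QQ$, let $\Delta \neq 0$ be a Campana orbifold divisor on $A$, and let $V$ be a normal variety over $K$.
Then only finitely many nonconstant near-maps $V \dashrightarrow (A,\Delta)$ are defined over $K$.
\end{alphtheorem}

This is the main theorem of \cite{Bartsch}, where $\supp \Delta$ is in addition assumed to have simple normal crossings.
All we use about a near-map is that it never meets $\supp \Delta$ transversally, so we give this property a name.

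\begin{definition}\label{def:cross}
Let $D$ be a reduced effective divisor on a complex abelian variety $A$, with smooth locus $D^{\sm}$, and let $f \colon M \to A$ be a holomorphic map from a complex manifold.
We say that $f$ \emph{crosses $D$ at} $p \in M$ if $f(p) \in D^{\sm}$ and $df(T_pM) \not\subseteq T_{f(p)}D$.
Equivalently, if $h$ is a local equation of $D$ near $f(p)$, then $h \circ f$ vanishes at $p$ and its differential does not.
We say that $f$ \emph{crosses} $D$ if it does so at some point.
\end{definition}

Theorem~\ref{thm:main} follows from Faltings's theorem on subvarieties of abelian varieties together with the next statement, which involves no arithmetic.

\begin{alphtheorem}\label{thm:geometric}
Let $A$ be a simple complex abelian variety, let $D \neq 0$ be a reduced effective divisor on $A$, and let $V$ be a smooth complex variety.
\begin{enumerate}
\item Up to translation by points of $A$, only finitely many morphisms $V \to A$ do not cross $D$.
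\item If $f \colon V \to A$ is a nonconstant morphism, then the points $a \in A$ for which $f+a$ does not cross $D$ form a proper Zariski closed subset of $A$.
\end{enumerate}
\end{alphtheorem}

The second part is a computation of a differential.
For the first, we take a sequence of morphisms which are pairwise distinct up to translation and restrict them to smaller and smaller discs in $V$.
After rescaling, a subsequence converges to a line $z \mapsto b + \exp(zv)$ in $A$.
The key point is that, for well chosen discs, this line is dense in the \emph{Euclidean} topology.
Such a line must cross $D$, and by Hurwitz's theorem so must the maps which approximate it.

We also recover the geometric theorem of \cite{Bartsch}, although we do not need it for Theorem~\ref{thm:main}.
For a smooth curve $C$ with smooth projective model $\overline{C}$, write $\underline{\Hom}^{\nc}(C,(A,\Delta))$ for the locally closed subscheme of $\underline{\Hom}(\overline{C},A)$, constructed in \cite{BJR}, which parametrizes the nonconstant near-maps from $C$ to $(A,\Delta)$.

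\begin{alphcorollary}\label{cor:hom}
Over an algebraically closed field $k$ of characteristic zero, let $A$ be a simple abelian variety, $\Delta \neq 0$ a Campana orbifold divisor on $A$, and $C$ a smooth curve.
Then $\underline{\Hom}^{\nc}(C,(A,\Delta))$ is a finite disjoint union of schemes, each isomorphic to a non-dense locally closed subscheme of $A$.
\end{alphcorollary}

\begin{remark}
Theorem~\ref{thm:main} contains cases of the Mordell conjecture, which explains why Faltings's theorem remains in the proof.
This can be seen from an example in \cite{Bartsch}.
Let $C$ be a smooth projective curve of genus two over $K$ with a rational point and with geometrically simple Jacobian.
Let $\sigma$ be its hyperelliptic involution and $\Theta$ its image in $\Pic^1(C) \cong \Pic^0(C)$.
For $c \in C(K)$ with $c \neq \sigma(c)$, the map $p \mapsto [p]+[c]-[\sigma(c)]$ pulls $\Theta$ back to $2[\sigma(c)]$, and different points $c$ give different maps.
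So Theorem~\ref{thm:main} for $\Delta = \frac12 \Theta$ implies that $C(K)$ is finite.
\end{remark}

\subsection{Relation to other work}

Theorem~\ref{thm:main} is an orbifold counterpart of Javanpeykar's finiteness theorem for maps into ramified covers of simple abelian varieties \cite{Javanpeykar}.
Bartsch proves it by reducing to curves and studying the orbifold $\Hom$-scheme.
To bound the number and the dimension of its components, he uses the orbifold Kobayashi--Ochiai theorem \cite{BJ}, the hyperbolicity of proper subvarieties of $A$, and hyperbolicity theorems for $(A,\Delta)$ from \cite{JR}, which rest on Yamanoi's work in Nevanlinna theory \cite{Yamanoi}.
None of these enters our proof.
What we keep from \cite{Javanpeykar} and \cite{Bartsch} is the last step, in which Faltings's theorem is applied to a proper closed subset of $A$ parametrizing the maps.

Rescaling to an entire curve goes back to Brody \cite{Brody} and, for lines in complex tori, to Green \cite{Green}.
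The persistence of tangency conditions in such limits was used by Campana and Winkelmann \cite{CW}.
The particular rescaling we use, in which the direction of the line comes from a limit in the real Mordell--Weil space, is due to Xie and Yuan \cite[Theorem~3.1]{XY}.
We need it only for a constant family, where it is the one-line computation \eqref{eq:limit}.
Lemma~\ref{lem:translate} is a variant of the standard argument for the transversality of a general translate \cite{Kleiman}.

The closest argument to ours is that of Gao \cite{GaoCounting}, who obtains a contradiction from the tangencies between a Xie--Yuan line and a branch divisor.
In \cite{GaoABC} he develops this into an $abc$ inequality for arbitrary reduced divisors on abelian varieties over function fields, a quantitative result which goes far beyond our needs.
Both papers count tangencies by means of Yamanoi's second main theorem.
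We avoid all counting through Lemma~\ref{lem:dense}.
Xie and Yuan determine the Zariski closure of the limiting line \cite[Section~2]{XY}, while that lemma determines, in our setting, its Euclidean closure.
One transversal intersection then suffices.

\section{Proof of the main results}

Until the end of the proof of Theorem~\ref{thm:geometric}, let $A$, $D$ and $V$ be as in that theorem.
Topological terms refer to the Euclidean topology unless we say otherwise.
We write $\exp \colon \Lie A \to A$ for the universal covering and $\Lambda_A$ for its kernel, and we identify every tangent space of $A$ with $\Lie A$ by translation.
The same notation applies to other abelian varieties.

We begin with the translates of a single map.

\begin{lemma}\label{lem:translate}
Let $f \colon M \to A$ be a nonconstant holomorphic map from a connected complex manifold.
Then the set
\[ U_f := \{ a \in A \mid f + a \text{ crosses } D \} \]
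is nonempty and open.
If $f$ is a morphism of smooth varieties, then $U_f$ is Zariski open.
\end{lemma}
\begin{proof}
Consider the map
\[ \mu \colon M \times D^{\sm} \to A, \qquad (p,x) \mapsto x - f(p). \]
Its differential at $(p,x)$ has image $T_xD + df(T_pM)$.
Since $T_xD$ is a hyperplane, $\mu$ is a submersion at $(p,x)$ if and only if $f + \mu(p,x)$ crosses $D$ at $p$.
Thus $U_f$ is the image of the locus where $\mu$ is a submersion.
Submersions are open and smooth morphisms are Zariski open, so it remains to see that this locus is nonempty.

Suppose it is empty, and choose a nonzero vector $v$ in some $df(T_pM)$.
Then $v \in T_xD$ for all $x \in D^{\sm}$, that is, the constant vector field $v$ is tangent to $D^{\sm}$.
For $x \in D^{\sm}$ we therefore have $x + \exp(zv) \in D$ for small $z \in \CC$, and hence for all $z \in \CC$ by the identity theorem.
As $D^{\sm}$ is dense in $D$, the infinite group $\exp(\CC v)$ stabilizes $D$.
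But the stabilizer of $D$ is a proper algebraic subgroup of the simple abelian variety $A$, so it is finite.
This is a contradiction.
\end{proof}

To compare different maps we use the Albanese morphism $\alpha \colon V \to B$, see \cite[Chapter~II, \S\S 1 and~3]{Lang}.
Here $B$ is an abelian variety, every morphism $V \to A$ has the form $\varphi \circ \alpha + a$ with $\varphi \in \Hom(B,A)$ and $a \in A$, and the map $V^m \to B$, $(p_j) \mapsto \sum_j \alpha(p_j)$, is dominant for some $m$.
This last map is a submersion at some point, so
\begin{equation}\label{eq:span}
\text{every element of $\Lie B$ is a sum of vectors $d\alpha(\xi)$ with $\xi \in TV$,}
\end{equation}
where $TV$ is the total space of the tangent bundle.
We identify $H := \Hom(B,A)$ with the group of $\CC$-linear maps $\Lie B \to \Lie A$ which send $\Lambda_B$ into $\Lambda_A$.
It is a discrete subgroup of $\Hom_\CC(\Lie B,\Lie A)$.
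Let $H_\RR$ be its real span, and fix a norm on $H_\RR$.

The next lemma produces dense lines.

\begin{lemma}\label{lem:dense}
For every nonzero $\varphi \in H_\RR$ there is a $\xi \in TV$ such that, for $v := \varphi(d\alpha(\xi))$, the subgroup $\exp(\CC v)$ is dense in $A$.
\end{lemma}
\begin{proof}
Let $X$ be the countable set of nonzero $\RR$-linear forms $\chi \colon \Lie A \to \RR$ with $\chi(\Lambda_A) \subseteq \ZZ$.
By Kronecker's theorem on linear flows on a real torus, already $\exp(\RR v)$ is dense in $A$ if $\chi(v) \neq 0$ for all $\chi \in X$.

Fix $\chi \in X$, and let $\psi_1,\dots,\psi_s$ be a $\ZZ$-basis of $H$.
Since $A$ is simple, every nonzero element of $H$ is surjective.
Hence the forms $\chi \circ \psi_1, \dots, \chi \circ \psi_s$ are linearly independent over $\ZZ$.
They lie in the lattice $\Hom(\Lambda_B,\ZZ)$ of $\Hom_\RR(\Lie B,\RR)$, so they are linearly independent over $\RR$ as well.
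As $\varphi$ is a nontrivial real linear combination of the $\psi_j$, we get $\chi \circ \varphi \neq 0$.

By \eqref{eq:span}, the real-analytic function $\xi \mapsto \chi(\varphi(d\alpha(\xi)))$ on the connected manifold $TV$ is then not identically zero, so its zero set is closed and nowhere dense.
By Baire's theorem, these zero sets, for $\chi \in X$, do not cover $TV$.
Any $\xi$ outside their union has the required property.
\end{proof}

These two lemmas are all we need for the geometric statement.

\begin{proof}[Proof of Theorem~\ref{thm:geometric}]
Part (2) is contained in Lemma~\ref{lem:translate}.
Suppose that (1) fails.
Then there are morphisms $f_n = \varphi_n \circ \alpha + a_n$, for $n \geq 1$, which do not cross $D$ and for which the $\varphi_n \in H$ are nonzero and pairwise distinct.
Since $H$ is discrete, $r_n := \|\varphi_n\|$ tends to infinity.
After passing to a subsequence, $\varphi_n/r_n$ converges to some $\varphi \in H_\RR$ of norm one.
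Let $\xi$ and $v = \varphi(d\alpha(\xi))$ be given by Lemma~\ref{lem:dense}.

Choose a holomorphic map $\gamma$ from a disc $\{|z| < \varepsilon\}$ to $V$ with $\gamma'(0) = \xi$.
Lifting to the universal covering of $B$, write
\[ \alpha(\gamma(z)) = \alpha(\gamma(0)) + \exp(u(z)), \]
where $u$ is holomorphic with values in $\Lie B$ and satisfies $u(0) = 0$ and $u'(0) = d\alpha(\xi)$.
Then $r_n u(z/r_n)$ converges to $z\, d\alpha(\xi)$ uniformly on compact subsets of $\CC$.
Since $A$ is compact, we may also assume that $f_n(\gamma(0))$ converges to a point $b \in A$.
For $|z| < \varepsilon r_n$, put $g_n(z) := f_n(\gamma(z/r_n))$.
Then
\begin{equation}\label{eq:limit}
g_n(z) = f_n(\gamma(0)) + \exp\Bigl( \frac{\varphi_n}{r_n}\bigl( r_n u(z/r_n) \bigr) \Bigr) \longrightarrow b + \exp(zv) =: g(z)
\end{equation}
uniformly on compact subsets of $\CC$.

We claim that $g$ crosses $D$.
Apply Lemma~\ref{lem:translate} to the nonconstant map $\ell(z) := \exp(zv)$.
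The set $U_\ell$ is nonempty and open, and $b + \exp(\CC v)$ is dense, so $b + \exp(wv) \in U_\ell$ for some $w \in \CC$.
This says that $z \mapsto g(z+w)$ crosses $D$, which proves the claim.

Let $g$ cross $D$ at $z_0$, and let $h$ be a local equation of $D$ near $g(z_0)$.
Then $h \circ g$ has a simple zero at $z_0$.
Take a small closed disc around $z_0$ on which $h \circ g$ is defined and has no other zero.
On this disc, the functions $h \circ g_n$ are defined for large $n$ and converge uniformly to $h \circ g$.
By Hurwitz's theorem, for large $n$ the function $h \circ g_n$ has exactly one zero in the disc, counted with multiplicity.
So $g_n$ crosses $D$, and by the chain rule $f_n$ crosses $D$.
This contradicts the choice of $f_n$.
\end{proof}

We use Faltings's theorem in the following form.

\begin{theorem}[Faltings \cite{Faltings}]\label{thm:faltings}
Let $K \subseteq \CC$ be a finitely generated field, let $A$ be an abelian variety over $K$, and let $Z \subseteq A_\CC$ be Zariski closed.
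Then $Z \cap A(K)$ is covered by finitely many translates of abelian subvarieties of $A_\CC$, each contained in $Z$.
In particular, if $A_\CC$ is simple and $Z \neq A_\CC$, then $Z \cap A(K)$ is finite.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may replace $V$ by its smooth locus.
Every rational map $V \dashrightarrow A$ is then a morphism, by Weil's extension theorem \cite[Chapter~II, \S 1]{Lang}.
Put $D := \supp \Delta$ and fix an embedding $K \subseteq \CC$.
The divisor $D_\CC$ is nonzero and reduced.
The abelian variety $A_\CC$ is simple, because simplicity is preserved by extensions of algebraically closed fields.

Let $f$ be a nonconstant near-map defined over $K$.
Every component of $f^*D$ has coefficient at least two.
So if $h$ is a local equation of $D$, then $h \circ f$ is locally a unit times a product $\prod_j t_j^{e_j}$ of powers of regular functions, with all $e_j \geq 2$.
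The differential of such a function vanishes at each of its complex zeros.
Hence $f_\CC$ does not cross $D_\CC$.

By Theorem~\ref{thm:geometric}(1), it is now enough to fix $f$ and to show that only finitely many near-maps over $K$ have the form $f + a$ with $a \in A(\CC)$.
For such a map, the constant $a$ is the difference of two morphisms defined over $K$, so $a \in A(K)$.
By Theorem~\ref{thm:geometric}(2), the point $a$ also lies in a proper Zariski closed subset of $A_\CC$ which depends only on $f$.
Theorem~\ref{thm:faltings} leaves finitely many possibilities for $a$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hom}]
Definition~\ref{def:cross} makes sense for morphisms of smooth varieties over $k$, and Theorem~\ref{thm:geometric} remains true over $k$.
Indeed, a counterexample to (1) gives a sequence of morphisms which do not cross $D$ and whose pairwise differences are nonconstant.
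A counterexample to (2) gives a nonconstant morphism for which the map $\mu$ in the proof of Lemma~\ref{lem:translate} is nowhere smooth.
In both cases the data descend to a countable algebraically closed subfield of $k$, which embeds into $\CC$.
The stated properties are unaffected by extensions of algebraically closed fields, so we would obtain a counterexample over $\CC$.

The scheme $\underline{\Hom}(\overline{C},A)$ is a disjoint union of copies of $A$, one for each homomorphism from the Jacobian of $\overline{C}$ to $A$, and each copy parametrizes the translates of a single morphism.
As in the previous proof, near-maps from $C$ to $(A,\Delta)$ do not cross $\supp \Delta$.
We apply Theorem~\ref{thm:geometric} with $V = C$.
By (1), the subscheme $\underline{\Hom}^{\nc}(C,(A,\Delta))$ meets only finitely many of the copies, and by (2) it is dense in none of them.
\end{proof}

\end{document}
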